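\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Xs}{\mathsf{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\addr}{\operatorname{addr}}
\newcommand{\WP}{\mathrm{WP}}

\title{Subshifts, MSO Logic, and Accessible Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
On the plane, the alternation hierarchy of subshifts defined by monadic second-order formulas with universal first-order quantifiers is known to collapse to its $\forall\exists$ level. We determine the finitely generated groups on which this happens. If the group is accessible, and in particular if it is finitely presented, then the hierarchy collapses to the same level, and we characterize the definable subshifts. On every other finitely generated group the hierarchy is strict. No assumption is made on the word problem.
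\end{abstract}

\keywords{subshift, MSO logic, quantifier alternation, accessible group}

\section{Introduction}

A subshift on a finitely generated group consists of the colorings of its Cayley graph that avoid a given family of finite patterns. Which subshifts have a finite description depends on the geometry of the group. On $\Z$, the sofic shifts are those with finitely many follower sets \cite{LiMa95}, and their theory is that of finite automata. On $\Z^2$, local rules can simulate Turing machines. For monadic second-order (MSO) logic the boundary between these two behaviors is known: the MSO theory of a Cayley graph is decidable exactly when the group is virtually free \cite{MuSc85,KuLo05}.

Jeandel and Theyssier \cite{JeTh13} observed that an MSO formula in prenex form whose first-order quantifiers are all universal defines a subshift of the plane, and asked whether the alternation hierarchy of these \emph{u-MSO} formulas is infinite. T\"orm\"a \cite{To14} proved that it collapses to the level $\bar\Pi_2$, with set quantifier prefix $\forall^*\exists^*$, and that this level consists of the $\Pi^0_1$ subshifts. Pallen and T\"orm\"a \cite{PaTo25} later studied formulas with arbitrary first-order parts, again on the plane. For finite pictures, in contrast, the alternation hierarchy is strict \cite{MaScTh02}.

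In this article, we settle the question of collapse for all finitely generated groups. The answer is governed by \emph{accessibility}, the property that the group can be decomposed over finite subgroups into finitely many pieces that are finite or one-ended. On an accessible group the u-MSO hierarchy collapses to $\bar\Pi_2$, and on an inaccessible group it is strict (Theorem~\ref{thm:Main}). All finitely presented groups are accessible \cite{Du85}, but some finitely generated groups are not \cite{Du93}. In the accessible case we also describe the definable subshifts (Theorem~\ref{thm:Accessible}). They are those that have finitely many follower sets across each finite edge cut, and whose forbidden patterns along each one-ended piece can be enumerated from the word problem of that piece. The theorem of \cite{To14} is the case of $\Z^2$, and the follower set characterization of sofic shifts is the case of $\Z$.

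From \cite{To14} we take the idea of letting the universal quantifiers propose an encoded pattern, in which the existential quantifiers may point out an error. There, the error is located by signals that travel along the lines of the plane. A general one-ended group has no such coordinates, and most of our work goes into replacing them. We give the elements of a ball distinct addresses in $\Z^m$, in such a way that both equality and inequality of addresses are witnessed by bounded flows. For inaccessible groups, we adapt the counting method of Matz, Schweikardt and Thomas \cite{MaScTh02}, with a minimum cut between two ends in the role of a column of a picture.

\section{Preliminary Definitions}

\subsection{Groups and Ends}

Throughout, $G$ is a group with a finite generating set $S = S^{-1}$ not containing $1$, and $d = |S|$. Graph-theoretic terms refer to the Cayley graph, whose edges are $\{g, gs\}$ for $s \in S$. The closed ball of radius $r$ around $g$ is $B(g,r)$, and a \emph{geodesic} is a shortest path between two vertices. For $W \subset G$, let $\delta W$ be the set of edges with exactly one endpoint in $W$. We call $W$ a \emph{cut} if $\delta W$ is finite.

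A finite set $Z \subset G$ \emph{separates} two rays if they have tails in different components of $G \setminus Z$. An \emph{end} is a class of rays that no finite set separates. An infinite group is one-ended if and only if each of its cuts is finite or cofinite. The group $G$ is \emph{accessible} if it acts on a tree with finitely many orbits of vertices and edges, so that the edge stabilizers are finite, and the vertex stabilizers are finitely generated and either finite or one-ended. The latter are called \emph{vertex groups}. We need two geometric results.

\begin{theorem}[\cite{ThWo93}]
\label{thm:TW}
A finitely generated group is accessible if and only if there is $k \in \N$ such that any two of its ends are separated by a set of at most $k$ vertices.
\end{theorem}

\begin{theorem}[\cite{Ju71,WiDr84,CoSa93}]
\label{thm:Iso}
If $G$ is one-ended, then there is $c > 0$ such that $|\delta W| \geq c \sqrt{|W|}$ for all finite $W \subset G$.
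\end{theorem}

The second one combines two statements. A group that is not virtually cyclic has at least quadratic growth \cite{Ju71,WiDr84}, and $|W| = O(r |\delta W|)$ holds whenever $|B(1,r)| > 2|W|$ \cite{CoSa93}.

\subsection{Patterns and Subshifts}

Let $A$ be a finite alphabet. A \emph{pattern} is an element $P \in A^D$ for some \emph{domain} $D \subset G$, and it is a \emph{configuration} if $D = G$. The group acts on patterns by $(gP)_{gh} = P_h$. We write $[P]$ for the set of configurations that extend $P$, and $P \cup Q$ for the union of two patterns with disjoint domains. A \emph{subshift} is a closed $G$-invariant set $\Xs \subset A^G$, and a finite pattern $P$ is \emph{forbidden} in $\Xs$ if $[P] \cap \Xs = \emptyset$. A subshift has \emph{finite type} if it is defined by excluding the translates of finitely many finite patterns. Letter-to-letter images of such subshifts are \emph{sofic}.

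For $H \subset G$, the \emph{follower set} of $u \in A^H$ is $\{ u' \in A^{G \setminus H} \mid u \cup u' \in \Xs \}$. Let $\rk_H(\Xs)$ be the number of distinct follower sets of elements of $A^H$. We say that $\Xs$ has \emph{finite rank} if $\rk_H(\Xs)$ is finite for every cut $H$. On a one-ended group, every subshift has finite rank.

\subsection{Logical Formulas}

We view a configuration $x$ as a structure with universe $G$, a function $g \mapsto gs$ for each $s \in S$, and a unary predicate for each letter. MSO formulas may use equality, and may quantify over elements and subsets of $G$. The \emph{radius} of a formula is the largest number of function symbols in one of its terms. For a sentence $\phi$, let $\Xs_\phi = \{x \in A^G \mid x \models \phi\}$. We write $x \models_D \phi$ if $\phi$ holds when its first-order variables range only over $D \subset G$.

We also use formulas on finite structures. For a nonempty finite $D \subset G$, the \emph{window} $x|_D$ has universe $D$, the letter predicates, and the binary relations $h = gs$ for $s \in S$. A formula on windows is \emph{existential}, \emph{universal} or $\exists\forall$ if it is equivalent to $\exists \bar Y \chi$, $\forall \bar Y \chi$ or $\exists \bar Y \forall \bar Z \chi$, respectively, where $\bar Y$ and $\bar Z$ are tuples of set variables and $\chi$ is any first-order formula. Existential formulas are closed under $\wedge$, $\vee$ and existential quantification of both orders, and dually for universal formulas. A function into a fixed finite set is coded by a tuple of sets, so we freely quantify over such functions.

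If a first-order formula defines a set of arcs between adjacent elements of a window, then the existence of a directed path from $g$ to $h$ is an existential property (compare \cite{AjFa90}). Indeed, for $g \neq h$ it holds if and only if, in some subset of the arcs, outdegree minus indegree is $1$ at $g$, $-1$ at $h$ and $0$ elsewhere.

\subsection{Computability Theory}

Let $K \leq G$ be a finitely generated subgroup with word problem $\WP(K)$, and let $F \subset G$ be finite. We name an element $kf \in KF$ by $f$ and a word for $k$. Since $kf = k'f'$ means $k'^{-1}k = f'f^{-1}$, and there are finitely many possible right-hand sides, equality in $KF$ is decidable with the oracle $\WP(K)$.

A subshift $\Xs \subset A^G$ is \emph{$K$-effective} if for every finite $F$, its forbidden patterns with domain in $KF$ are recursively enumerable relative to $\WP(K)$. This always holds if $K$ is finite. For $K = G$, it is the notion of $G$-effectively closed subshift of \cite{AuBaSa17}. If $\WP(G)$ is decidable, then the $G$-effective subshifts are called $\Pi^0_1$, and they are $K$-effective for every $K$. Finally, a set $V \subset A^G$ is \emph{effectively open} if it is the union of the sets $[P]$ over a family of finite patterns that is recursively enumerable relative to $\WP(G)$.

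\section{The u-MSO Hierarchy of a Group}

This section carries the hierarchy of \cite{JeTh13,To14} over to groups, states the main theorem, and proves three lemmas that hold on every group.

\begin{definition}
A \emph{u-MSO formula} is a sentence
\[ Q_1 \bar Y_1 \cdots Q_n \bar Y_n \, \forall v_1 \cdots \forall v_\ell \, \psi, \]
where the quantifiers $Q_i$ alternate, the $\bar Y_i$ are tuples of set variables, and $\psi$ is quantifier-free. The formula, and the set it defines, is $\bar\Sigma_n$ if $Q_1 = \exists$ and $\bar\Pi_n$ if $Q_1 = \forall$; for $n = 0$ it is both. We write $\UU_n = \bar\Pi_n$ for even $n$ and $\UU_n = \bar\Sigma_n$ for odd $n$. These classes contain sets over all finite alphabets.
\end{definition}

The classes do not depend on $S$. A final universal block of set quantifiers can be removed, since it commutes with the $\forall v_i$, and $\forall \bar Y \psi$ is equivalent to a quantifier-free formula. Every $\bar\Sigma_n$ and $\bar\Pi_n$ is therefore a member of the chain $\UU_0 \subset \UU_1 \subset \UU_2 \subset \cdots$, which we call the \emph{u-MSO hierarchy}.

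\begin{theorem}
\label{thm:Main}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item If $G$ is accessible, then $\UU_n = \bar\Pi_2$ for all $n \geq 2$.
\item If $G$ is not accessible, then $\UU_n \subsetneq \UU_{n+1}$ for all $n \geq 0$.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{sec:Accessible} and~\ref{sec:Inaccessible}. The level in the first part cannot be lowered in general, as $\UU_1 \neq \UU_2$ on $\Z^2$ \cite{To14}.

The \emph{existential} and \emph{universal projections} of $\Xs \subset (A \times \{0,1\}^j)^G$ are the sets of those $x \in A^G$ for which $(x,y) \in \Xs$ holds for some $y$ and for all $y$, respectively. For even $n$, the class $\UU_n$ is closed under universal projections, and its existential projections form $\UU_{n+1}$. For odd $n$ the roles are exchanged. The first lemma is due to \cite{JeTh13} for the plane.

\begin{lemma}
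\label{lem:Compact}
If $\phi$ is a u-MSO formula, then $x \models \phi$ holds if and only if $x \models_D \phi$ holds for all finite $D$. In particular, $\Xs_\phi$ is a subshift.
\end{lemma}

\begin{proof}
For finite $D$ the set $\{x \mid x \models_D \phi\}$ is clopen, and it decreases as $D$ grows. The claim is clear when there are no set quantifiers. Universal projections commute with all intersections, and existential projections commute with directed intersections of compact sets, so it follows by induction. \qed
\end{proof}

Let $\exp_0(k) = k$ and $\exp_{n+1}(k) = 2^{\exp_n(k)}$. The next lemma is an analogue of the bound on automata for picture languages in \cite{MaScTh02}.

\begin{lemma}
\label{lem:Rank}
For each $\Xs \in \UU_n$ there is $b \in \N$ such that every cut $H$ satisfies $\rk_H(\Xs) \leq \exp_{n+1}((|\delta H| + 2)^b)$.
\end{lemma}

\begin{proof}
The follower set of $u$ in a projection of either kind is determined by the collection of follower sets of the lifts of $u$. A projection thus raises the rank by at most one exponential, and we may assume $n = 0$.

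Let $\Xs$ be defined by $\forall v_1 \cdots \forall v_\ell \, \psi$, of radius $r$. Let $N$ be the set of elements within distance $r$ of an endpoint of an edge of $\delta H$, so that $|N| = O(|\delta H|)$. If a term and its variable take values on different sides of the cut, then the value of the term is in $N$. Fix $u \in A^H$, and assign elements of $H$ to some of the variables. The \emph{description} of this assignment lists the assigned variables and, for the terms of $\psi$ in these variables, the equalities among their values, those values that lie in $N$, and the letters of $u$ at those values that lie in $H$. There are $(|\delta H|+2)^{O(1)}$ possible descriptions.

Given $u' \in A^{G \setminus H}$ and values outside $H$ for the other variables, the truth of $\psi$ in $u \cup u'$ is determined by the description and $u|_{N \cap H}$. Hence the follower set of $u$ is determined by $u|_{N \cap H}$ and the set of descriptions that occur in $u$. \qed
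\end{proof}

The last lemma deals with the degenerate values of the universal variables, and lets us work with finite structures from now on. For an MSO sentence $\theta$ on windows, define
\[ \Xs^\theta = \{ x \in A^G \mid x|_D \not\models \theta \text{ for all nonempty finite connected } D \subset G \}. \]

\begin{lemma}
\label{lem:Windows}
The set $\Xs^\theta$ is defined by a u-MSO formula. If $\theta$ is $\exists\forall$, then it is defined by a formula $\forall \bar Y \exists \bar Z \forall v \, \psi$ with $\psi$ quantifier-free.
\end{lemma}

\begin{proof}
Write $\neg\theta$ as $Q_1 \bar Y_1 \cdots Q_k \bar Y_k \chi$ with $\chi$ first-order. Consider an arbitrary set $D \subset G$ and a function $p : D \to S \cup \{1\}$. For $g \in D$, we call $gp(g)$ the \emph{parent} of $g$ if it lies in $D \setminus \{g\}$, and otherwise we call $g$ a \emph{root}. Joining each element to its parent gives a graph on $D$, whose components we call \emph{families}. A family that contains a root is the tree of descendants of that root. A connected component of $D$ is \emph{good} if it is finite, contains a root, and is a single family.

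We construct a formula $\exists \bar Z \forall v \, \psi$ which says, of $x$, $D$, $p$ and the $\bar Y_i$, that $\chi$ holds in the window of every good component. The tuple $\bar Z$ codes sets $J \subset E \subset D$, a $2$-coloring of $D$, and some counters. The first two rules of $\psi$ are as follows.
\begin{enumerate}
\item The set $E$ is a union of components of $D$, and each element of $D$ has the same color as its parent.
\item Each root in $E$ belongs to $J$. Each element of $J$ has a child in $J$, or a neighbor in $D$ of the other color.
\end{enumerate}
A good component is a finite monochromatic tree, so it cannot lie in $E$. On the other hand, the rules can be satisfied with $E$ equal to the union of all other components. To see this, color the families in each component according to a proper $2$-coloring of a spanning tree of their adjacency graph. Let $o \in E$ be a root. If its family is infinite, add to $J$ an infinite branch starting at $o$. Otherwise its component contains another family, so some element of the family of $o$ has a neighbor of the other color, and we add to $J$ the branch from $o$ to that element.

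By Hanf's theorem \cite{FaStVa95}, there are $r$ and $t$ such that the truth of $\chi$ in a window, expanded by the $\bar Y_i$, depends only on how many elements have each of the finitely many isomorphism types of $r$-neighborhoods, counted up to the threshold $t$. The type of $g$ in the window of its component can be read from $B(g,r)$. Each element of $D \setminus E$ gets one counter with values in $\{0, \ldots, t\}$ for each type.
\begin{enumerate}
\setcounter{enumi}{2}
\item The counters of $g \in D \setminus E$ are obtained by adding those of its children, counting $g$ itself, and truncating at $t$. At a root in $D \setminus E$, they have values that make $\chi$ true.
\end{enumerate}
All three rules are local, and they have the required effect.

Now consider $\forall D \forall p \, Q_1 \bar Y_1 \cdots Q_k \bar Y_k \exists \bar Z \forall v \, \psi$. Sets can be chosen independently on different components, so this says that for all $D$ and $p$, every good component satisfies $\neg\theta$. Every nonempty finite connected set is a good component for some $D$ and $p$, so the formula defines $\Xs^\theta$. If $\theta$ is $\exists\forall$, the formula has the stated form. \qed
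\end{proof}

\section{One-Ended Groups}
\label{sec:OneEnded}

The goal of this section is the following result.

\begin{proposition}
\label{prop:Compute}
Let $G$ be finite or one-ended, and let $V \subset A^G$ be effectively open. There is an $\exists\forall$ formula $\theta(v)$ such that $x \in V$ if and only if $x|_D \models \theta(1)$ for some finite connected set $D \ni 1$.
\end{proposition}

For finite $G$, a first-order formula can say that $D = G$ and list the elements of $V$. So let $G$ be one-ended. In this section, constants (including those hidden in $O$-notation) depend only on $G$ and $S$, and $\|\cdot\|$ is the maximum norm. For a function $\mu$ on group elements we write $\mu(W) = \sum_{g \in W} \mu(g)$.

\subsection{Geodesics and Flows}

The first lemma is a discrete form of Gustin's boxing inequality \cite{Gu60}.

\begin{lemma}
\label{lem:Geodesic}
For every geodesic $\gamma$ and finite $W \subset G$, we have $|W \cap \gamma| = O(|\delta W|)$.
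\end{lemma}

\begin{proof}
Let $c$ be given by Theorem~\ref{thm:Iso}, and let $a = \min(1, c/(6d))$. Fix $g \in W$. Let $n(r) = |W \cap B(g,r)|$, and let $e_g(r)$ count the edges of $\delta W$ with an endpoint in $W \cap B(g,r)$. Applying Theorem~\ref{thm:Iso} to $W \cap B(g,r)$ gives
\[ c \sqrt{n(r)} \leq e_g(r) + d \, (n(r+1) - n(r)). \]
Suppose $e_g(r) \leq ca(r+1)/2$ for all $r \geq 0$. Then $n(r) \geq a^2 (r+1)^2$ follows by induction, because this bound implies $n(r+1) - n(r) \geq ca(r+1)/(2d) \geq 3a^2(r+1)$. As $W$ is finite, this is impossible. Hence there is $r_g$ with $e_g(r_g) > ca(r_g+1)/2$.

Go through the balls $B(g,r_g)$ for $g \in W$ in order of decreasing radius, and select each one that is disjoint from those already selected. The balls $B(g,2r_g)$ around the selected centers cover $W$, and each contains at most $4r_g+1$ vertices of $\gamma$. Summing over these centers,
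\[ |W \cap \gamma| \leq \sum_g 4(r_g+1) \leq \frac{8}{ca} \sum_g e_g(r_g) \leq \frac{8}{ca} |\delta W|, \]
as required. \qed
\end{proof}

Let $\kappa \geq 1$ be an integer. A \emph{$\kappa$-flow} on a finite set $D$ assigns an integer $f(g,h) = -f(h,g) \in [-\kappa,\kappa]$ to each ordered pair of adjacent elements of $D$. Its divergence is $\dv f(g) = \sum_h f(g,h)$. A function $\mu : D \to \Z$ is \emph{$\kappa$-balanced on $D$} if it is the divergence of a $\kappa$-flow. In that case $\mu(D) = 0$. The first part of the next lemma is the usual max-flow min-cut argument.

\begin{lemma}
\label{lem:Flows}
\begin{enumerate}
\item A function $\mu$ fails to be $\kappa$-balanced on $D$ if and only if there are a sign $\epsilon = \pm 1$, a $\kappa$-flow $f$ and a set $W \subset D$ such that $f(g,h) = \kappa$ for all adjacent $g \in W$ and $h \in D \setminus W$, and $\dv f \leq \epsilon\mu$ on $W$, with strict inequality at some point of $W$.
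\item Let $\mu : G \to \Z$ have finite support, with $\mu(G) = 0$ and $|\mu(W)| \leq \kappa |\delta W|$ for all finite $W$. Then $\mu$ is $\kappa$-balanced on $B(1,n)$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_D W$ be the set of edges between $W$ and $D \setminus W$. If $\epsilon$, $f$ and $W$ exist, then $|\mu(W)| > \kappa |\delta_D W|$, so $\mu$ is not balanced. Conversely, suppose that $\mu$ is not balanced, and let $f$ minimize $\sum_g |\mu(g) - \dv f(g)|$. After possibly negating both $\mu$ and $f$, we have $\dv f(g) < \mu(g)$ for some $g$. Let $W$ be the set of elements reachable from $g$ along pairs on which $f < \kappa$. If some $h \in W$ had $\dv f(h) > \mu(h)$, sending one more unit from $g$ to $h$ would decrease the sum. This proves the first part.

If the second part fails, then for infinitely many $n$ there is $W_n \subset B(1,n)$ with $|\mu(W_n)| > \kappa |\delta_{B(1,n)} W_n|$. A subsequence converges pointwise to a set $W$ with $|\mu(W)| > \kappa|\delta W|$. Then $W$ is a cut, so it is finite or cofinite. Its complement satisfies the same inequality because $\mu(G) = 0$, and we have a contradiction in both cases. \qed
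\end{proof}

\subsection{Addresses}

Given constants $m$ and $w$, a \emph{network} on a finite set $D \subset G$ is an acyclic directed graph on the \emph{nodes} $D \times \{1, \ldots, w\}$, whose arcs join nodes over equal or adjacent elements of $D$, together with a \emph{weight} in $\{-w, \ldots, w\}^m$ for each node. By adding isolated nodes of weight zero, we may regard it as a network on any larger set.

For $g \in D$, let $\nu_g(h) \in \Z^m$ be the total weight of the nodes over $h$ that are reachable from $(g,1)$, including $(g,1)$ itself. The \emph{address} of $g$ is $\nu_g(D)$. The network is \emph{$\kappa$-thin} if $\|\nu_g(W)\| \leq \kappa |\delta W|$ for all $g \in D$ and all finite $W \subset G$.

\begin{lemma}
\label{lem:Addresses}
There are constants $m$, $w$ and $\kappa$ such that every ball carries a $\kappa$-thin network in which its elements have distinct addresses.
\end{lemma}

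\begin{proof}
Let $T$ be a breadth-first spanning tree of the ball, rooted at its center, so that the branches of $T$ are geodesics. Let $s(v)$ be the number of vertices in the subtree $T_v$ rooted at $v$. We will choose addresses that change slowly along the branches, and spread the occasional larger changes over large subtrees.

\smallskip\noindent\emph{Decomposing the tree.}
We define \emph{heads} recursively, beginning with the root. The \emph{core} of a head $u$ is the subtree $C_u = \{v \in T_u \mid s(v) > s(u)/16\}$. The children of vertices of $C_u$ that lie outside $C_u$ are the \emph{successors} of $u$, and they are again heads. The cores partition $T$.

The \emph{items} of $u$ are the vertices $v \in C_u$, which get the mass $z_v = 1$, and the successors $v$ of $u$, which get the mass $z_v = s(v) \leq s(u)/16$. Their total mass is $s(u)$. Let $t_v < s(u)$ be the depth of an item $v$ below $u$. The core has fewer than $16$ vertices of each depth, so there are at most $16d$ items of each depth.

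\smallskip\noindent\emph{Separating the items of a head.}
By Assouad's theorem \cite{As83}, the real line with the metric $|t-t'|^{1/8}$ has a bi-Lipschitz embedding into some $\mathbb{R}^p$. Scaling and rounding, we obtain $\sigma : \N \to \Z^p$ with $\sigma(0) = 0$ and
\[ |t-t'|^{1/8} \leq \|\sigma(t) - \sigma(t')\| = O(|t-t'|^{1/8}). \]
Fix a head $u$. The \emph{scale} $\beta_v$ of an item is the power of two with $z_v^{1/8} \leq \beta_v < 2z_v^{1/8}$. Number the items of each scale by $0, 1, 2, \ldots$ in order of nondecreasing depth, and let $r_v$ be the remainder of the number of $v$ modulo $16d\beta_v^8$. Define
\[ b_u(v) = \big( \sigma(t_v), \; \beta_v, \; \beta_v \sigma(r_v) \big) \in \Z^{2p+1}. \]
These vectors have three properties.
\begin{itemize}
\item[(i)] $\|b_u(v)\| = O(s(u)^{1/8})$.
\item[(ii)] The second and third entries of $b_u(v)$ have norm $O(z_v^{1/4})$.
\item[(iii)] $\|b_u(v) - b_u(v')\| \geq \frac12 \max(z_v, z_{v'})^{1/8}$ for distinct items $v$ and $v'$.
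\end{itemize}
Property (i) follows from $t_v, z_v \leq s(u)$ and $r_v (\beta_v/2)^8 \leq s(u)$, and (ii) follows from $r_v < 16d\beta_v^8$. For (iii), the second entry suffices if the scales differ. If both equal $\beta$ and $r_v \neq r_{v'}$, the third entries differ by at least $\beta$. Otherwise the numbers of $v$ and $v'$ differ by at least $16d\beta^8$. Then their depths differ by at least $\beta^8$, and the first entries differ by at least $\beta$.

\smallskip\noindent\emph{Choosing the addresses.}
For $g \in T$, let $u_0, \ldots, u_k$ be the heads on the branch from the root to $g$, so that $g \in C_{u_k}$, and put $u_{k+1} = g$. Then $u_{j+1}$ is an item of $u_j$ for each $j \leq k$. For a constant $L$, let $m = (2p+1)L$, and let $\addr(g) \in \Z^m$ consist of $L$ blocks, of which block $i$ is
\[ \sum_{0 \leq j \leq k, \; j \equiv i \bmod L} b_{u_j}(u_{j+1}). \]

We claim that $\addr$ is injective if $L$ is large. For $g \neq g'$, the two sequences agree up to some head $u_j$, and continue with distinct items $v$ and $v'$ of $u_j$. Put $z = \max(z_v, z_{v'})$, and compare the blocks $j \bmod L$ of the two addresses. The terms before the $j$th agree, and the $j$th terms differ by at least $z^{1/8}/2$ by (iii). A later term for $g$ has index $j+iL$ with $i \geq 1$, and occurs only if $v$ is a successor of $u_j$. In that case $s(u_{j+iL}) \leq 16^{1-iL} z$. By (i), for a large enough constant $L$ the later terms have total norm less than $z^{1/8}/4$. The same holds for $g'$, which proves the claim.

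Let $\Delta(g)$ be $\addr(g)$ minus the value of $\addr$ at the parent of $g$, with $\Delta = \addr$ at the root. By (ii) and the bound $\|\sigma(t+1) - \sigma(t)\| = O(1)$, we have
\begin{equation}
\label{eq:Increments}
\|\Delta(g)\| = O(s(g)^{1/4}) \text{ if $g$ is a head,} \qquad \|\Delta(g)\| = O(1) \text{ otherwise.}
\end{equation}

\smallskip\noindent\emph{Finding room for the weights.}
Color the successors of each head $u$ red and blue greedily, so that the total masses of the two colors differ by at most $s(u)/16$. Then $C_u$ together with either color has mass at least $s(u)/4$. Define subtrees containing $u$ by
\[ Z'_u = C_u \cup \bigcup_{v \text{ blue}} Z'_v, \qquad Z_u = C_u \cup \bigcup_{v \text{ red}} Z'_v, \]
where $v$ ranges over the successors of $u$. Both have at least $\sqrt{s(u)}$ vertices. This is clear if $s(u) < 16$, since then $C_u = T_u$. Otherwise every item has mass at most $s(u)/16$. By induction, each item $v$ that is used contributes at least $\sqrt{z_v} \geq 4z_v/\sqrt{s(u)}$ vertices, and the bound follows by summing.

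If $C_v \subset Z_u$ and $v \neq u$, then the chain of successors leading from $u$ to $v$ consists of one red head followed by blue ones, so $v$ determines $u$. Hence each vertex lies in at most two of the trees $Z_u$.

Let $n_u = \lfloor s(u)^{1/4} \rfloor$, and let $\omega_u$ be the walk formed by the first $n_u^2$ positions of a depth-first tour of $Z_u$ from $u$. All these walks together visit each vertex at most $2d+2$ times. Divide $\omega_u$ into $n_u$ \emph{segments} of $n_u$ consecutive positions, and call the first position of each segment its \emph{token}.

\smallskip\noindent\emph{The network.}
Draw an arc from $(g,1)$ to $(h,1)$ whenever $h$ is the parent of $g$. For each head $u$, give each position of $\omega_u$ a node of its own outside the first layer, join these nodes into a directed path, and draw an arc from $(u,1)$ to the start of this path. If $g$ is not a head, give $(g,1)$ the weight $\Delta(g)$. If $u$ is a head, distribute $\Delta(u)$ as evenly as possible over the nodes of its $n_u$ tokens. All other weights are zero. By \eqref{eq:Increments}, this is a network for a constant $w$, and the address of $g$ in it is $\addr(g)$.

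For thinness, fix $g$ and a nonempty finite set $W$. It suffices to show that $O(|\delta W|)$ nodes of nonzero weight over $W$ are reachable from $(g,1)$. In the first layer, this follows from Lemma~\ref{lem:Geodesic}. The other such nodes are tokens of the heads $u_0, \ldots, u_k$, and we count their segments in three groups.
\begin{itemize}
\item A segment that starts in $W$ and leaves it visits the inner endpoint of an edge of $\delta W$. There are at most $(2d+2)|\delta W|$ of these.
\item At most $(2d+2)\sqrt{|W|}$ segments stay in $W$ and have more than $\sqrt{|W|}$ positions.
\item At most $2\sqrt{|W|}$ segments have at most $\sqrt{|W|}$ positions, because $u_j$ has $n_{u_j}$ segments with $n_{u_j}$ positions each, and $n_{u_j} \geq 2n_{u_{j+1}}$ for $j < k$.
\end{itemize}
The total is $O(|\delta W|)$ by Theorem~\ref{thm:Iso}. \qed
\end{proof}

Fix these $m$, $w$ and $\kappa$, taking $\kappa$ to be an integer no smaller than the constant of Lemma~\ref{lem:Geodesic}. A \emph{coupling} on a finite set $D$ consists of two sets $U, U' \subset D$ and two networks on $D$, with associated functions $\nu$ and $\nu'$. Its \emph{relation} is the set of pairs $(g,g') \in U \times U'$ such that each coordinate of $\nu_g - \nu'_{g'}$ is $2\kappa$-balanced on $D$. A coupling is coded by a fixed number of subsets of $D$.

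\begin{lemma}
\label{lem:Couplings}
\begin{enumerate}
\item That a tuple of sets codes a coupling is expressed by a universal formula on windows. For such tuples, the relation of the coupling is defined both by an existential formula and by a universal formula.
\item For every ball $B$ and $n \geq 1$, there is a set $Y$ of $n$ vertices of a geodesic with the following property. The graph of any partial function from $Y$ to $B$, or from $Y$ to $Y$, is the relation of a coupling on $B(1,r)$ for all large $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite directed graph is acyclic if every nonempty set of nodes has a member with no incoming arc from that set. This is a universal condition. In a network, the nodes reachable from $(g,1)$ form the unique set $R$ such that a node is in $R$ exactly when it equals $(g,1)$ or receives an arc from $R$. An existential formula can therefore guess and verify $\nu_g$ and $\nu'_{g'}$, whose values are bounded. It can then guess either the $m$ flows, or the obstruction of Lemma~\ref{lem:Flows}(1) for one coordinate. So the relation and its complement are both existential.

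For the second part, take the network of Lemma~\ref{lem:Addresses} on $B$, and let $N \geq n$ bound the norms of its addresses. Divide a geodesic with $nN$ vertices into $n$ intervals of $N$ vertices, and let $Y$ consist of their first vertices. Turn each interval into a directed path in the first layer, with weights in $\{-1,0,1\}^m$. In this way we can give the elements of $Y$ any addresses of norm at most $N$, and the network is $\kappa$-thin by Lemma~\ref{lem:Geodesic}.

Let $f$ be a partial function from $Y$ to $U' \in \{B, Y\}$, with domain $U$. In both cases, there is a $\kappa$-thin network that gives the elements of $U'$ distinct addresses of norm at most $N$, and we take it as the second network. We choose the first one so that each $y \in U$ gets the address of $f(y)$. If $g' \in U'$ differs from $f(y)$, then $\nu_y - \nu'_{g'}$ has nonzero sum, so $(y,g')$ is not in the relation. By Lemma~\ref{lem:Flows}(2), the finitely many pairs $(y,f(y))$ are in the relation on all large balls. \qed
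\end{proof}

\subsection{Computations}

\begin{proof}[of Proposition~\ref{prop:Compute}]
A \emph{query} is a word $\# s_1 \cdots s_j (a,\epsilon)$, where $j \geq 0$, $s_i \in S$, and $(a,\epsilon) \in A \times \{0,1\}$ is a single letter. It is \emph{correct} for $x$ if the element $g = s_1 \cdots s_j$ satisfies $x_g = a$, and $\epsilon = 1$ holds exactly when $g = 1$. A \emph{transcript} is a concatenation of queries, and it is correct if they all are.

Given a transcript $\tau$, run the oracle machine that enumerates the patterns defining $V$, and answer its questions about the word problem from $\tau$ for as long as $\tau$ contains the answers. Let $\Lambda$ be the set of those $\tau$ for which the machine outputs a pattern all of whose entries are listed in $\tau$. Then $\Lambda$ is recursively enumerable without an oracle, and $x \in V$ if and only if some $\tau \in \Lambda$ is correct for $x$.

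Take a deterministic Turing machine with a one-sided tape that accepts $\Lambda$. We write its configurations over an alphabet $\Gamma$, attaching the state to the scanned letter, and separate them by a symbol $\$$. One step of the machine is given by a local rule $\lambda : \Gamma^3 \to \Gamma$, which preserves $\$$ and erases a head that moves onto it. A \emph{history} of $\tau$ is a word $\eta_1 \cdots \eta_n$ such that, for some $k < n$,
\begin{itemize}
\item $\eta_1 \cdots \eta_{k+1}$ consists of $\$$, a blank carrying the initial state, the word $\tau$, some blanks, and $\$$,
\item $\eta_{i+k} = \lambda(\eta_{i-1}, \eta_i, \eta_{i+1})$ for $2 \leq i \leq n-k$, and
\item $\eta_n$ carries the accepting state.
\end{itemize}
A transcript belongs to $\Lambda$ if and only if it has a history.

The formula $\theta(v)$ guesses the following objects in the window $D$. The first is a set of vertices with arcs between adjacent vertices, in which all indegrees and outdegrees are at most one, with exactly one vertex of indegree zero and one of outdegree zero. This is a directed path, possibly together with some cycles. The second is a subset $Y$ of these vertices that contains both ends of the path. Each element of $Y$ carries a letter of $\Gamma$, which may be underlined. We write $y^+$ and $y^-$ for the next and previous elements of $Y$ along the arcs, when they exist. The relation $y' = y^+$ is a reachability condition, so it is existential. Finally, $\theta$ guesses two couplings, with relations $R$ and $R'$. It requires the following for all $y, y' \in Y$ and $g \in D$.
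\begin{enumerate}
\item Along the path, the underlined letters form a prefix of the shape of $\eta_1 \cdots \eta_{k+1}$ for some transcript, and the last letter carries the accepting state. This is a regular condition. We guess a run of a finite automaton on $Y$, and check it at the two ends and on all pairs $(y,y^+)$.
\item If $y$ is the start of the path and $y' \neq y$ carries an underlined $\$$, then $R(y,y')$. If $R(y,y')$ holds and $y^+$ and $y'^+$ exist, then $R(y^+,y'^+)$.
\item If $R(y,y')$ holds and $y^-$ and $y^+$ exist, then the letter of $y'$ is the image under $\lambda$ of the letters of $y^-$, $y$ and $y^+$.
\item If $y$ carries an underlined $\#$ and $y^+$ exists, then $R'(y^+,v)$. If $y$ carries an underlined $s \in S$, $y^+$ exists and $R'(y,g)$ holds, then $gs \in D$ and $R'(y^+,gs)$.
\item If $y$ carries an underlined $(a,\epsilon)$ and $R'(y,g)$ holds, then $x_g = a$, and $\epsilon = 1$ holds exactly when $g = v$.
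\end{enumerate}
These are universally quantified implications in which the relation $y' = y^+$ is needed only in hypotheses. We use the existential definitions of $R$ and $R'$ in hypotheses and the universal ones in conclusions. By Lemma~\ref{lem:Couplings}(1), all requirements on the guessed objects are then universal, so $\theta$ is $\exists\forall$.

Suppose $x|_D \models \theta(1)$, and let $y_1, \ldots, y_n$ be the elements of $Y$ on the path, the first $k+1$ of them underlined. By induction, condition 2 gives $R(y_i,y_{i+k})$ for all $i \leq n-k$. By conditions 1 and 3, the path then spells a history of some $\tau \in \Lambda$. By condition 4, the last position of each query of $\tau$ is $R'$-related to the group element that the query names. By condition 5, the query is correct. Hence $x \in V$.

Conversely, let $x \in V$. Take a correct $\tau \in \Lambda$, a history of $\tau$ of length $n$, and a ball $B$ containing the values of all prefixes of the words $s_1 \cdots s_j$ queried in $\tau$. Let $Y = \{y_1, \ldots, y_n\}$ be given by Lemma~\ref{lem:Couplings}(2), ordered along its geodesic. Use the part of this geodesic from $y_1$ to $y_n$ as the path, and write the history on $Y$. Let $R$ be the graph of $y_i \mapsto y_{i+k}$. Let $R'$ send each position of $\tau$ that does not carry $\#$ to the product of the generators preceding it in its query. On a large ball $D$, both are relations of couplings, and all five conditions hold. \qed
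\end{proof}

\section{Accessible Groups}
\label{sec:Accessible}

We now combine computations in the vertex groups with a finite amount of information passed between them. The following theorem contains the first part of Theorem~\ref{thm:Main}.

\begin{theorem}
\label{thm:Accessible}
Let $G$ be accessible, and fix an action on a tree as in the definition. The following are equivalent for a subshift $\Xs \subset A^G$.
\begin{itemize}
\item[(a)] $\Xs$ is defined by a formula $\forall \bar Y \exists \bar Z \forall v \, \psi$ with $\psi$ quantifier-free.
\item[(b)] $\Xs$ is defined by a u-MSO formula.
\item[(c)] $\Xs$ has finite rank, and is $K$-effective for every vertex group $K$.
\end{itemize}
\end{theorem}

We first fix some notation. Let $\TT$ be the tree, with each edge taken in both orientations. Choose a vertex $t_0$, and for a vertex $t$, let $G(t) = \{g \in G \mid gt_0 = t\}$. For an edge $e$, let $H_e$ be the set of $g \in G$ such that $gt_0$ lies on the side of $e$ to which $e$ points. Then $H_{ge} = gH_e$, and for every vertex $t$, the set $G(t)$ and the sets $H_e$ for the edges $e$ leaving $t$ partition $G$. Two facts will be used repeatedly.
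\begin{itemize}
\item[(T1)] For edges $e$ and $e'$, the set $\{g \mid ge = e'\}$ is finite.
\item[(T2)] For vertices $t$ and $t'$, the set $\{g \mid gt' = t\}$ is empty or a coset $Kf$ of the stabilizer $K$ of $t$.
\end{itemize}
If $\{g,gs\} \in \delta H_e$, then $g^{-1}e$ lies on the path between $t_0$ and $st_0$. By (T1), each $H_e$ is therefore a cut.

\begin{proof}
Clearly (a) implies (b).

\smallskip\noindent\emph{(b) implies (c).}
Let $\Xs = \Xs_\phi$. The rank is finite by Lemma~\ref{lem:Rank}. Regard a pair $(P,D)$, where $P$ is any pattern and $D \subset G$, as a configuration over $(A \cup \{*\}) \times \{0,1\}$, with $*$ outside the domain of $P$. Define
\[ \Xs' = \{ (P,D) \mid x \models_D \phi \text{ for some } x \in [P] \}. \]
This set is defined by a u-MSO formula, so it has finite rank. By Lemma~\ref{lem:Compact} and the compactness of $[P]$, a finite pattern $P$ satisfies
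\begin{equation}
\label{eq:Forbidden}
P \text{ is forbidden in } \Xs \iff (P,D) \notin \Xs' \text{ for some finite } D.
\end{equation}

Let $K$ be the stabilizer of a vertex $t$, and let $F \subset G$ be finite. We show that if the domain of $P$ is contained in $KF$, then $D$ can be taken inside $KF'$, for a finite set $F'$ independent of $P$. The edges leaving $t$ form finitely many $K$-orbits, with representatives $e_1, \ldots, e_j$. Each set $KF \cap H_{e_i}$ is finite by (T1), since $kf \in H_{e_i}$ means that $k$ maps the first edge of the path from $t$ to $ft_0$ onto $e_i$.

Consider the pairs $(P_0,D_0)$ where the domain of $P_0$ lies in $KF \cap H_{e_i}$ and $D_0 \subset H_{e_i}$ is finite, viewed as patterns on $H_{e_i}$. There are finitely many choices of $P_0$, and finitely many follower sets in $\Xs'$. So there is a finite $F_i \subset H_{e_i}$ such that every such pair has the same follower set as $(P_0,D_1)$ for some $D_1 \subset F_i$. By translation, the same holds for $ke_i$ and $kF_i$, for each $k \in K$. A finite set $D$ meets only finitely many of the sets $H_e$ with $e$ leaving $t$. Replacing its parts in these sets one at a time does not affect whether $(P,D) \in \Xs'$, and the result lies in $G(t) \cup \bigcup_i KF_i$. By (T2), this set has the form $KF'$.

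If $\phi$ has radius $r$, then whether $(P,D) \in \Xs'$ is decided by a finite search, once we know the equalities among the elements of $D \cdot B(1,r)$ and the domain of $P$. For $D \subset KF'$, these are decidable from $\WP(K)$. By \eqref{eq:Forbidden}, $\Xs$ is $K$-effective.

\smallskip\noindent\emph{(c) implies (a).}
We may assume $\Xs \neq A^G$, and fix a forbidden pattern $R_\bot$. The plan is to describe finite proofs of $x \notin \Xs$ in which each step takes place at one vertex of $\TT$, and to check the steps with Proposition~\ref{prop:Compute}.

Let $H$ be a cut, and let $P$ and $R$ be finite patterns with domains in $H$. Write $P \preceq_H R$ if, for every finite pattern $Q$ with domain in $G \setminus H$ such that $R \cup Q$ is forbidden, $P \cup Q$ is forbidden too. This is a preorder. The associated equivalence $\approx_H$ has finitely many classes, because the class of $P$ is determined by the union of the follower sets of its extensions to $H$. Directly from the definition, if $H' \subset H$ and $Q$ is a finite pattern with domain in $H \setminus H'$, then
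\begin{equation}
\label{eq:Monotone}
P \preceq_{H'} R \quad \Longrightarrow \quad P \cup Q \preceq_H R \cup Q.
\end{equation}

Choose representatives $e$ for the $G$-orbits of edges and, for each of them, representatives $R$ for the classes of $\approx_{H_e}$. A \emph{sort} is one of these finitely many pairs $(e,R)$, or the symbol $\bot$. A \emph{claim} is a pair $\alpha = (g,q)$ of an element of $G$ and a sort. It has a vertex $t_\alpha$, a cut $H_\alpha$, a pattern $R_\alpha$ and a set of edges $E_\alpha$, defined as follows.
\begin{itemize}
\item If $q = (e,R)$, we call $ge$ the edge of $\alpha$. Then $t_\alpha$ is the vertex to which $ge$ points, $H_\alpha = H_{ge}$, $R_\alpha = gR$, and $E_\alpha$ consists of the edges leaving $t_\alpha$ other than the reverse of $ge$.
\item If $q = \bot$, then $t_\alpha = gt_0$, $H_\alpha = G$, $R_\alpha = gR_\bot$, and $E_\alpha$ consists of all edges leaving $t_\alpha$.
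\end{itemize}
In both cases, $H_\alpha$ is the disjoint union of $G(t_\alpha)$ and the sets $H_e$ for $e \in E_\alpha$.

Fix $x \in A^G$. A claim $\alpha$ is \emph{true} if $P \preceq_{H_\alpha} R_\alpha$ for some finite restriction $P$ of $x|_{H_\alpha}$. Thus a claim of sort $\bot$ is true if and only if $x \notin \Xs$. We say that $\alpha$ \emph{follows} from a set $\YY$ of claims if there are $\alpha_1, \ldots, \alpha_j \in \YY$ (possibly none), whose edges are distinct members of $E_\alpha$, and a finite restriction $P$ of $x|_{G(t_\alpha)}$, such that
\begin{equation}
\label{eq:Follows}
P \cup R_{\alpha_1} \cup \cdots \cup R_{\alpha_j} \preceq_{H_\alpha} R_\alpha.
\end{equation}
By \eqref{eq:Monotone}, a claim that follows from true claims is true. A \emph{refutation} of $x$ is a finite set $\YY$ of claims, including one of sort $\bot$, each of which follows from $\YY$.

In a refutation, passing repeatedly from a claim to one of its premises traces a path in $\TT$ without backtracking. There are thus no circular dependencies, and all the claims are true by induction. Hence a configuration with a refutation is not in $\Xs$.

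Conversely, let $P$ be a forbidden restriction of $x$. Take the finite subtree of $\TT$ spanned by $t_0$ and the vertices $gt_0$ for $g$ in the domain of $P$, and orient it away from $t_0$. For each of its edges $e$, choose a claim $\alpha$ with edge $e$ such that $R_\alpha$ is $\approx_{H_e}$-equivalent to the part of $P$ in $H_e$. By \eqref{eq:Monotone}, these claims and $(1,\bot)$ form a refutation. So every $x \notin \Xs$ has a refutation whose claims have distinct vertices.

Next we show that the steps are effective. For a sort $q$, let $t_q$ be the vertex of $(1,q)$, and let $K_q$ be its stabilizer. By (T2), there is a finite set $F$ such that for every $q$, the set $K_qF$ contains $G(t_q)$ and all $g$ for which some claim $(g,q')$ has its edge leaving $t_q$. Code a set $\YY$ of claims by the configuration $y_g = \{q \mid (g,q) \in \YY\}$, and let $z_g = (x_{gf}, y_{gf})_{f \in F}$. There is then a set $V_q$ of configurations on $K_q$ such that
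\[ (g,q) \text{ follows from } \YY \iff (g^{-1}z)|_{K_q} \in V_q. \]

We claim that $V_q$ is effectively open over the group $K_q$. It suffices to enumerate, relative to $\WP(K_q)$, the tuples $(P, \alpha_1, \ldots, \alpha_j)$ that satisfy the conditions above for $\alpha = (1,q)$. The edges of the $\alpha_i$ are $K_q$-translates of finitely many fixed edges. By (T1), we can decide from $\WP(K_q)$ whether they are distinct members of $E_\alpha$. Fix representatives $Q_1, \ldots, Q_l$ for the $\approx_{G \setminus H_\alpha}$-classes of those $Q$ for which $R_\alpha \cup Q$ is forbidden. Then \eqref{eq:Follows} holds if and only if the union of its left-hand side with each $Q_i$ is forbidden. All these patterns have domains in $K_qF'$ for one finite set $F'$. As $\Xs$ is $K_q$-effective, the claim follows.

Let $\theta_q$ be the formula that Proposition~\ref{prop:Compute} gives for $V_q$ and a generating set $S_q$ of $K_q$. We may assume that $S$ contains $F \setminus \{1\}$ and every $S_q$. Let $\theta$ say of a window $x|_D$ that there are sets $Y_q \subset D_q \subset D$, for all sorts $q$, such that
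\begin{enumerate}
\item $Y_\bot \neq \emptyset$, and $D_qF \subset D$ for all $q$,
\item every $S_q$-connected component $C$ of $D_q$ contains exactly one element $o$ of $Y_q$, and
\item for all such $C$ and $o$, we have $z|_C \models \theta_q(o)$, where $z$ is formed from $x$ and $\YY = \{(g,q) \mid g \in Y_q\}$.
\end{enumerate}
This sentence is $\exists\forall$. Condition 2 is universal, since it says that every nonempty union of components meets $Y_q$, and that no $S_q$-path in $D_q$ joins two distinct elements of $Y_q$. In condition 3, the letters of $z$ on $D_q$ are first-order definable. The existential witnesses of $\theta_q$ on different components can be united into one tuple of sets. The universal part of $\theta_q$ is then required for every union of components that contains exactly one element of $Y_q$.

If some window of $x$ satisfies $\theta$, then $\YY$ is a refutation, so $x \notin \Xs$. If $x \notin \Xs$, take a refutation whose claims have distinct vertices. Its claims $(g,q)$ of a given sort lie in distinct cosets $gK_q$. In each of these cosets, Proposition~\ref{prop:Compute} provides a finite $S_q$-connected set that contains $g$ and satisfies $\theta_q(g)$, and we let $D_q$ be the union of these sets. Then every large ball satisfies $\theta$. Thus $\Xs = \Xs^\theta$, and Lemma~\ref{lem:Windows} gives (a). \qed
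\end{proof}

Condition (c) becomes simpler in the following cases. For $G = \Z^2$, the first one is the theorem of \cite{To14}.

\begin{corollary}
Let $n \geq 2$.
\begin{enumerate}
\item If $G$ is one-ended, then $\bar\Pi_n$ is the class of $G$-effective subshifts.
\item If $G$ is accessible and has decidable word problem, then $\bar\Pi_n$ is the class of $\Pi^0_1$ subshifts of finite rank.
\item If $G$ is virtually free, then $\bar\Pi_n$ is the class of subshifts of finite rank, and also the class of sofic shifts.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, let $\TT$ be a single vertex. For the second, u-MSO subshifts are $\Pi^0_1$ by \eqref{eq:Forbidden}, and $\Pi^0_1$ subshifts are $K$-effective for all $K$. In the third case all vertex groups are finite, so (c) reduces to finite rank, and whether a claim follows from $\YY$ is a local condition. The pairs $(x,\YY)$ such that $\YY$ contains every claim that follows from it, but none of sort $\bot$, then form a subshift of finite type. Its projection is $\Xs$: for $x \in \Xs$ we can take the set of true claims, and for $x \notin \Xs$ such a set $\YY$ would contain a refutation, by induction. Conversely, sofic shifts are $\bar\Sigma_1$. \qed
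\end{proof}

\section{Inaccessible Groups}
\label{sec:Inaccessible}

On an inaccessible group, there are arbitrarily large cuts whose two sides both have unlimited room for data. We use them to show that the height of the tower in Lemma~\ref{lem:Rank} must grow with $n$.

\begin{proposition}
\label{prop:Tower}
For every $h \geq 1$ there is a u-MSO subshift $\Xs_h$ with the following property. If $k$ is the least size of a set separating two given distinct ends of $G$, then some cut $H$ satisfies $|\delta H| \leq dk$ and $\rk_H(\Xs_h) \geq \exp_h(k)$.
\end{proposition}

\begin{proof}
We choose the alphabet so that a configuration consists of sets $M_0, \ldots, M_h$ and $M'_0, \ldots, M'_h$, together with at most one \emph{pointer} from each element to a neighbor. In a window, a \emph{$0$-block} is a one-element subset of $M_0$, and a \emph{$j$-block}, for $j \geq 1$, is a connected component of $M_j$. \emph{Primed blocks} are defined in the same way from the $M'_j$.

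A $0$-block and a primed $0$-block \emph{match} if they are joined by a path of pointers, with directions ignored. A $j$-block and a primed $j$-block match if every $(j-1)$-block contained in the former matches a primed $(j-1)$-block contained in the latter, and vice versa. By induction on $j$, this is expressible in MSO logic. Let $\theta_h$ say that some $h$-block matches some primed $h$-block, and that all $d$ neighbors of every element of these two blocks are in the window. By Lemma~\ref{lem:Windows}, $\Xs_h = \Xs^{\theta_h}$ is a u-MSO subshift.

Let $Z$ be a set of the least size $k$ that separates two ends $\xi$ and $\xi'$. For a finite set $F \supset Z$, let $C(F)$ be the component of $G \setminus F$ that contains tails of the rays of $\xi$. Put $H = C(Z)$, so that $|\delta H| \leq dk$. Let $H'$ be the component of $G \setminus Z$ that corresponds to $\xi'$.

Every path from $H'$ to $C(F)$ passes through $Z$. A finite set that meets all paths from $Z$ to $C(F)$ therefore separates $\xi$ from $\xi'$, and has at least $k$ elements. By Menger's theorem, there are $k$ disjoint paths from $Z$ to $C(F)$. One of them starts at each element of $Z$, and after its first vertex it stays in $H$.

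Let $V_0 = Z$, and let $V_{j+1}$ be the power set of $V_j$, so that $|V_h| = \exp_h(k)$. For $j \geq 1$, $a \in V_j$ and a finite $F \supset Z$, we construct a \emph{skeleton} of $a$ in $C(F)$. It consists of finite sets $M_1 \subset \cdots \subset M_j \subset C(F)$, where $M_j$ is nonempty and connected, and is said to \emph{represent} $a$.

For $j = 1$, let $M_1$ be a finite connected subset of $C(F)$ that contains all elements of $C(F)$ adjacent to $F$. Every path from $Z$ to $C(F)$ meets it. For $j > 1$, construct skeletons of the members of $a$ one after another, each time enlarging $F$ by the earlier skeletons and their neighbors. These skeletons lie in $C(F)$, and are pairwise disjoint and nonadjacent. Take their unions as $M_1, \ldots, M_{j-1}$, and let $M_j$ be a nonempty finite connected subset of $C(F)$ that contains them all.

Now let $a \in V_h$, and take a skeleton of $a$ in $H$. Let $F^*$ be the union of all sets $F$ used in its construction, and choose $k$ disjoint paths from $Z$ to $C(F^*)$. Each of them meets every $1$-block. Let each vertex of these paths, except the first, point to its predecessor. For every $1$-block, representing $b \subset Z$, and every $z \in b$, put into $M_0$ one vertex of the block that lies on the path from $z$, and let it represent $z$. With all primed sets empty, this defines a pattern $u_a$ with domain $H$. The same construction in $H'$ with the primed sets defines a pattern $u'_a$ with domain $G \setminus H$, which has no marks or pointers outside $H'$.

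Consider $u_a \cup u'_b$ for $a, b \in V_h$. Its pointers form $k$ disjoint paths, one through each element of $Z$. In a window that contains all blocks and all of these paths, induction on $j$ shows that a $j$-block and a primed $j$-block match if and only if they represent the same element of $V_j$. A window that satisfies $\theta_h$ contains all of $M_h$ and $M'_h$, since these sets are connected, so it contains all blocks. Enlarging such a window preserves matching. It follows that $u_a \cup u'_b \in \Xs_h$ if and only if $a \neq b$. The patterns $u_a$ therefore have distinct follower sets. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:Main}]
The first part follows from Theorem~\ref{thm:Accessible}. Let $G$ be inaccessible, and let $n \geq 0$. By Theorem~\ref{thm:TW}, Proposition~\ref{prop:Tower} applies with arbitrarily large $k$. If $\Xs_{n+2}$ were in $\UU_n$, Lemma~\ref{lem:Rank} would give $\exp_{n+1}(2^k) \leq \exp_{n+1}((dk+2)^b)$ for a fixed $b$ and all these $k$, which is false. So some u-MSO subshift lies outside $\UU_n$.

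If we had $\UU_n = \UU_{n+1}$, then $\UU_n$ would be closed under both kinds of projections. Since it contains $\UU_0$, it would contain every u-MSO subshift. Hence $\UU_n \subsetneq \UU_{n+1}$. \qed
\end{proof}

The hierarchy of a finitely generated group thus has either at most three distinct levels or infinitely many. We have not determined for which accessible groups the collapse already occurs at $\UU_1$. For one-ended groups, this is closely related to asking when all $G$-effective subshifts are sofic, a question studied in \cite{AuBaSa17}.

\end{document}
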